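\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catA}{\mathbf{A}}
\newcommand{\catB}{\mathbf{B}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\FPE}{\mathbf{FPE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\pr}{\mathord{\vartriangleright}}
\newcommand{\KlL}[1]{{#1}_{+1}}
\newcommand{\tot}[1]{{#1}_{\mathrm{t}}}
\newcommand{\Lto}{\rightharpoonup}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dp}{Dp}
\DeclareMathOperator{\Pair}{Pair}

\title{Total and Partial Computation via Pairing:\\
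A Short Proof of Cho's Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Cho's theorem that
\emph{effectuses} and \emph{FinPACs with effects} form 2-equivalent
2-categories. The proof rests on one bijection: in the Kleisli category of
the lift monad on an effectus, the pairings of two arrows correspond to the
pairings of their domain predicates. This gives a single law for partial
pairing, from which associativity of the partial sum, untying, reflection of
orthogonality and the main pullback axiom of an effectus are read off. The
2-categorical part is then deduced from a universal property of the Kleisli
category.
\end{abstract}

%=====================
\section{Introduction}
%=====================

An \emph{effectus}, in the sense of Jacobs~\cite{Jacobs2015}, is a category
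with finite coproducts and a final object $1$ that obeys two pullback axioms
and a monicity axiom (Definition~\ref{def:effectus}). Its arrows model
\emph{total} computations, such as functions, stochastic maps, and positive
unital maps of $C^*$-algebras taken in reverse. A \emph{partial} computation
from $X$ to $Y$ is an arrow $X\to Y+1$. For an effectus $\catB$, such arrows
form the Kleisli category $\KlL\catB$ of the lift monad $(-)+1$.

Cho~\cite{Cho2015} identified the categories $\KlL\catB$ as the
\emph{FinPACs with effects}. These are finite versions of the partially
additive categories of Arbib and Manes~\cite{ArbibManes1980}, in which
predicates form effect algebras. Writing $\tot\catC$ for the subcategory of
total arrows in such a category $\catC$, his theorem is a 2-equivalence
\[
\xymatrix@C=3pc{
(\text{effectuses})\ar@/^1.5ex/[rr]^{\KlL{(-)}} & \simeq &
(\text{FinPACs with effects})\ar@/^1.5ex/[ll]^{\tot{(-)}}
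}
\]
We prove this theorem with the original definitions of objects, arrows and
2-cells (Theorem~\ref{thm:main}). No result on effectuses or partially
additive categories is assumed. The argument has three steps.
\begin{itemize}
\item
Let $\Pair(f,g)$ be the set of arrows into a coproduct $X+Y$ whose two
components are $f$ and $g$, and let $\Dp(f)$ be the domain predicate of $f$.
One pullback in an effectus gives a bijection
\[
\Pair(f,g)\cong\Pair(\Dp(f),\Dp(g)).
\]
The monicity axiom says that the right-hand set has at most one element. Thus
the uniqueness of a pairing $\pair{f,g}$ and the criterion for its existence
are obtained together.
\item
Consequently, for total $u$ and $v$ the equation
$(u+v)\circ\pair{f,g}=\pair{u\circ f,v\circ g}$ holds in the strong sense
that either side is defined when the other is. Taking codiagonals,
coprojections and truth predicates for these total arrows gives
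associativity, untying and reflection of orthogonality, respectively. Taking
arbitrary total arrows gives back the pullback axiom.
\item
The category $\KlL\catB$ is the result of freely adding zero arrows to a
category with finite coproducts. This supplies the action of $\KlL{(-)}$ on
functors and transformations, and also the comparison
$\KlL{(\tot\catC)}\to\catC$. All 2-functoriality and 2-naturality equations
follow from uniqueness.
\end{itemize}
Table~\ref{table} shows what these steps replace in the original proof.

\begin{table}[t]
\centering\small
\caption{The steps of the original proof and their replacements.}
\label{table}
\smallskip
\begin{tabular}{p{.25\textwidth}p{.39\textwidth}p{.26\textwidth}}
step & in \cite{Cho2015} & here \\ \hline\hline
$\catB\cong\tot{(\KlL\catB)}$ &
monic coprojections and a derived family of pullbacks
\cite[Lemma~10]{Jacobs2015} &
square \eqref{eq:square} with $W=0$ \\ \hline
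joint monicity, reflection of orthogonality &
\cite[Lemma~11]{Jacobs2015}, and two further pullback arguments &
square \eqref{eq:square} with $W=Y+1$ \\ \hline
associativity, untying &
a pullback characterisation of FinPACs &
law \eqref{eq:key} \\ \hline
predicates form effect algebras &
\cite[Proposition~13]{Jacobs2015} &
immediate from (P2), (P3) \\ \hline
2-functors, 2-naturality &
computations with the isomorphisms $F(X+1)\cong FX+1$ &
Lemmas~\ref{lem:restrict} and~\ref{lem:extend}
\end{tabular}
\end{table}

The theorem has been proved again in~\cite[Theorem~53]{CJWW2015},
\cite[\S3.2]{Westerbaan2018} and~\cite[\S\S4.1--4.2]{Cho2019}, and
generalised by Tull~\cite{Tull2016}. Several of our ingredients come from
this work. Defining a sum as a codiagonal after a pairing goes back
to~\cite{ArbibManes1980}, and partial pairing in an effectus is developed
in~\cite{CJWW2015}. Condition (P3) below is taken from Tull's operational
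categories in partial form. The closest precedent for
Section~\ref{sec:pairing} is the characterisation of effectuses at the end of
Chapter~3 of Cho's thesis~\cite{Cho2019}, of which our
Propositions~\ref{prop:fpe-pc} and~\ref{prop:pc-fpe} should be seen as a
variant. The calculations in the first of them follow~\cite{Cho2015}. The
universal property in the third step is a case of the dual of Lambek's
description of categories with an indeterminate~\cite{Lambek1974,HJ1995}.
Our contribution is the route through the bijection, the law and the
universal property, which makes the auxiliary results in the middle column of
the table unnecessary.

After the definitions in Section~\ref{sec:prelim}, we describe FinPACs with
effects by pairing in Section~\ref{sec:pairing}. We compare this description
with effectuses in Section~\ref{sec:effectus}, and obtain the 2-equivalence
in Section~\ref{sec:equiv}.

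%======================
\section{Preliminaries}
\label{sec:prelim}
%======================

Coproducts and final objects are chosen once and for all. We write $\kappa_i$
for coprojections, $[f,g]$ for cotuples, $\nabla=[\id,\id]$ for the
codiagonal, and $\bang$ for arrows into a final object. Between expressions,
$s\simeq t$ means that $s$ is defined exactly when $t$ is, and that they then
agree. An expression with an undefined part is undefined.

\subsection{Effect algebras and FinPACs with effects}

A \emph{partial commutative monoid} (PCM) has an element $0$ and a partial
operation $\ovee$ such that $x\ovee0\simeq x$, $x\ovee y\simeq y\ovee x$ and
$(x\ovee y)\ovee z\simeq x\ovee(y\ovee z)$. We write $x\perp y$ when
$x\ovee y$ is defined, and $x\le y$ when $y=x\ovee z$ for some $z$. An
\emph{effect algebra} is a PCM with a greatest element $1$ that is positive
($x\ovee y=0$ forces $x=y=0$) and cancellative ($x\ovee y=x\ovee z$ forces
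$y=z$). These axioms imply at once that $\le$ is antisymmetric, that each $x$
has a unique $x^\bot$ with $x\ovee x^\bot=1$, and that $1\perp x$ only for
$x=0$.

\emph{Zero arrows} in a category are arrows $0\colon X\to Y$, one for each
$X,Y$, such that any composite with a zero arrow is a zero arrow. With finite
coproducts they give \emph{partial projections}
$\pr_1=[\id,0]\colon X+Y\to X$ and $\pr_2=[0,\id]\colon X+Y\to Y$. The
\emph{components} of $h\colon Z\to X+Y$ are $f=\pr_1\circ h$ and
$g=\pr_2\circ h$, and we call $h$ a \emph{pairing} of $f$ and $g$. The set of
all pairings of $f$ and $g$ is $\Pair(f,g)$.

\begin{definition}[{\cite{Cho2015}}]
\label{def:fpe}
Let $\catC$ be a category with finite coproducts whose homsets are PCMs, such
that composition preserves $0$ and defined sums in each variable. It is a
\emph{finitely partially additive category} (\emph{FinPAC}) if, for all
$f,g\colon X\to Y$:
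\begin{itemize}
\item[(F1)] (compatible sum) if $f$ and $g$ have a pairing, then $f\perp g$;
\item[(F2)] (untying) if $f\perp g$, then
$\kappa_1\circ f\perp\kappa_2\circ g$ as arrows $X\to Y+Y$.
\end{itemize}
A \emph{FinPAC with effects} has moreover an object $I$ for which every
$\catC(X,I)$ is an effect algebra, with top $1_X$, such that:
\begin{itemize}
\item[(F3)] if $1_Y\circ f=0$, then $f=0$;
\item[(F4)] (reflection of orthogonality) if $1_Y\circ f\perp1_Y\circ g$,
then $f\perp g$.
\end{itemize}
\end{definition}

\subsection{Effectuses and the lift monad}

\begin{definition}[{\cite{Jacobs2015}}]
\label{def:effectus}
A category with finite coproducts and a final object $1$ is an
\emph{effectus} if all squares
\[
\xymatrix@R-.7pc{
A+X\ar[r]^{\id+v}\ar[d]_{u+\id}\ar@{}[dr]|{\text{(E)}} & A+Y\ar[d]^{u+\id}\\
B+X\ar[r]_{\id+v} & B+Y
}
\qquad\qquad
\xymatrix@R-.7pc{
A\ar@{=}[r]\ar[d]_{\kappa_1}\ar@{}[dr]|{\text{(K$^=$)}} & A\ar[d]^{\kappa_1}\\
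A+X\ar[r]_{\id+v} & A+Y
}
\]
are pullbacks, and the arrows $m_1=[\kappa_1,\kappa_2,\kappa_2]$ and
$m_2=[\kappa_2,\kappa_1,\kappa_2]$ from $1+1+1$ to $1+1$ are jointly monic.
\end{definition}

Let $\catB$ have finite coproducts and a final object. An arrow
$f\colon X\Lto Y$ of the Kleisli category $\KlL\catB$ is an arrow
$f\colon X\to Y+1$ of $\catB$. Composition is
$g\odot f=[g,\kappa_2]\circ f$. The identity-on-objects functor
$J\colon\catB\to\KlL\catB$ is given by $Ju=\kappa_1\circ u$, so that
$Ju\odot f=(u+\id)\circ f$ and $f\odot Ju=f\circ u$. The coproducts of
$\catB$ are coproducts in $\KlL\catB$, with coprojections $J\kappa_i$ and the
same cotuples. The arrows $\kappa_2\circ\bang$ are zero arrows in
$\KlL\catB$. In particular $\pr_1\colon Y+1\Lto Y$ is the arrow $\id_{Y+1}$
of $\catB$, and hence every $f\colon X\to Y+1$ in $\catB$ satisfies
\begin{equation}
\label{eq:factor}
f=\pr_1\odot Jf\colon X\Lto Y .
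\end{equation}

%===========================
\section{Pairing categories}
\label{sec:pairing}
%===========================

A \emph{category with truth} is a category $\catC$ with finite coproducts,
zero arrows, an object $I$, and arrows $1_X\colon X\to I$ such that $1_I=\id$
and $1_{X+Y}=[1_X,1_Y]$. The \emph{domain predicate} of $f\colon X\to Y$ is
$\Dp(f)=1_Y\circ f$, and $f$ is \emph{total} if $\Dp(f)=1_X$. Clearly
\begin{equation}
\label{eq:dp}
\text{for total $u$:}\qquad
\Dp(u\circ f)=\Dp(f),\quad\text{so $u\circ f$ is total iff $f$ is.}
\end{equation}
Identities, coprojections, arrows out of $0$ and cotuples of total arrows are
total, and $1_X$ is the only total arrow $X\to I$. So the total arrows form a
subcategory $\tot\catC$ with the same objects, the same finite coproducts,
and final object $I$. By~\eqref{eq:dp}, a total arrow is invertible in
$\tot\catC$ iff it is invertible in $\catC$. Applied to the comparison arrow
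from the chosen coproduct, this shows that a finite cocone of total arrows is
a coproduct in $\tot\catC$ iff it is one in $\catC$.

\begin{definition}
A \emph{pairing category} is a category with truth in which:
\begin{itemize}
\item[(P1)] arrows $f\colon Z\to X$ and $g\colon Z\to Y$ have at most one
pairing, and they have one iff $\Dp(f)$ and $\Dp(g)$ do;
\item[(P2)] $\Dp(f)=0$ only for $f=0$;
\item[(P3)] $h\mapsto\pr_1\circ h$ is a bijection
$\tot\catC(X,Y+I)\to\catC(X,Y)$, for all $X,Y$.
\end{itemize}
We denote the pairing of $f$ and $g$, when it exists, by $\pair{f,g}$.
\end{definition}

Whenever $\pair{f,g}$ is defined, comparing components gives
\begin{equation}
\label{eq:nat}
\pair{f,g}\circ k=\pair{f\circ k,g\circ k},\qquad
(u+v)\circ\pair{f,g}=\pair{u\circ f,v\circ g}
\end{equation}
for arbitrary $k,u,v$. The symmetry and associativity isomorphisms $\sigma$
and $a$ of $+$ only rearrange components, so that
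\begin{equation}
\label{eq:struct}
\pair{f,0}=\kappa_1\circ f,\qquad
\sigma\circ\pair{f,g}\simeq\pair{g,f},\qquad
a\circ\pair{\pair{f,g},h}\simeq\pair{f,\pair{g,h}} .
\end{equation}
By (P1) and~\eqref{eq:dp}, postcomposing with total arrows does not affect
whether a pairing exists. This strengthens~\eqref{eq:nat} to our main law:
\begin{equation}
\label{eq:key}
(u+v)\circ\pair{f,g}\simeq\pair{u\circ f,v\circ g}
\qquad\text{for total $u$ and $v$.}
\end{equation}

\begin{proposition}[{cf.~\cite[\S4]{Cho2015}}]
\label{prop:fpe-pc}
A FinPAC with effects, with its top elements $1_X$, is a pairing category.
\end{proposition}
\begin{proof}
Precomposing $[1_X,1_Y]\le1_{X+Y}$ with $\kappa_1$ gives
$1_X\le1_{X+Y}\circ\kappa_1$, which must be an equality. The same holds for
$\kappa_2$, so $1_{X+Y}=[1_X,1_Y]$. Postcomposing $\id_I\perp\id_I^\bot$ with
$1_I$ gives $1_I\perp1_I\circ\id_I^\bot$. Hence $1_I\circ\id_I^\bot=0$, so
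$\id_I^\bot=0$ by (F3), and $\id_I=1_I$. Thus we have a category with truth,
and (P2) is (F3).

The endomaps $\kappa_1\circ\pr_1$ and $\kappa_2\circ\pr_2$ of $X+Y$ have the
pairing $\kappa_1+\kappa_2$. Their sum exists by (F1), and it is the
identity, as we see by precomposing with each $\kappa_i$. So any pairing of
$f$ and $g$ equals $\kappa_1\circ f\ovee\kappa_2\circ g$. Conversely, this
sum has components $f$ and $g$ whenever it is defined. By (F4)
and~\eqref{eq:dp}, it is defined iff $\Dp(f)\perp\Dp(g)$. Since
$\Dp(\Dp(f))=\Dp(f)$, this proves (P1). Finally, for $f\colon X\to Y$ and
$p\colon X\to I$ we obtain $\Dp\pair{f,p}\simeq\Dp(f)\ovee p$. So
$\pair{f,p}$ is defined and total iff $p=\Dp(f)^\bot$, which is (P3).
\end{proof}

\begin{proposition}[{cf.~\cite[Chapter~3]{Cho2019}}]
\label{prop:pc-fpe}
A pairing category, with the sum $f\ovee g\simeq\nabla\circ\pair{f,g}$, is a
FinPAC with effects whose top elements are the $1_X$.
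\end{proposition}
\begin{proof}
The unit law and commutativity follow from~\eqref{eq:struct}. As $\nabla$ is
total and $\nabla\circ(\nabla+\id)=\nabla\circ(\id+\nabla)\circ a$, the
laws~\eqref{eq:key} and~\eqref{eq:struct} give associativity:
\[
(f\ovee g)\ovee h
\simeq\nabla\circ(\nabla+\id)\circ\pair{\pair{f,g},h}
\simeq\nabla\circ(\id+\nabla)\circ\pair{f,\pair{g,h}}
\simeq f\ovee(g\ovee h).
\]
Composition preserves sums by~\eqref{eq:nat} and
$k\circ\nabla=\nabla\circ(k+k)$. Axiom (F1) holds by definition, and (F3) is
(P2). Axioms (F2) and (F4) follow from~\eqref{eq:key} with
$(u,v)=(\kappa_1,\kappa_2)$ and $(u,v)=(1_Y,1_Y)$.

For $p,q\colon X\to I$ we have $p\ovee q\simeq\Dp\pair{p,q}$, because
$1_{I+I}=\nabla$. Positivity thus follows from (P2). By (P3), each $p$ has
exactly one $p^\bot$ with $p\ovee p^\bot=1_X$. So $1_X$ is greatest. If
$p\ovee q=s$, then $(p\ovee s^\bot)\ovee q=1_X$, and so
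$q=(p\ovee s^\bot)^\bot$. This gives cancellativity.
\end{proof}

%=============================================
\section{Effectuses and pairing categories}
\label{sec:effectus}
%=============================================

For an effectus $\catB$, the object $I=1$ and the arrows $1_X=J\bang_X$ make
$\KlL\catB$ a category with truth. Here $\Dp(f)=(\bang+\id)\circ f$, and
every arrow $Ju$ is total.

\begin{theorem}
\label{thm:eff-pc}
If $\catB$ is an effectus, then $\KlL\catB$ is a pairing category, and $J$
restricts to an isomorphism $\Phi_\catB\colon\catB\to\tot{(\KlL\catB)}$.
\end{theorem}
\begin{proof}
By (E), the following square is a pullback in $\catB$ for all $X$ and $W$.
\begin{equation}
\label{eq:square}
\vcenter{\xymatrix@R-.7pc{
X+W\ar[r]^{\id+\bang}\ar[d]_{\bang+\id} & X+1\ar[d]^{\bang+\id}\\
1+W\ar[r]_{\id+\bang} & 1+1
}}
\end{equation}

\textbf{The isomorphism and (P3).}
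Take $W=0$, so that the horizontal arrows are the coprojections $\kappa_1$,
up to isomorphism. The pullback says that each $f\colon Z\to X+1$ with
$(\bang+\id)\circ f=\kappa_1\circ\bang$ equals $\kappa_1\circ u$ for exactly
one $u\colon Z\to X$. That is, each total arrow is $Ju$ for exactly one $u$.
So $\Phi_\catB$ is an isomorphism, and (P3) follows from~\eqref{eq:factor}.

\textbf{(P2).}
Exchange the summands in (K$^=$) with $A=1$ and $v=\bang$. The resulting
pullback says that $(\bang+\id)\circ f=\kappa_2\circ\bang$ implies
$f=\kappa_2\circ\bang$.

\textbf{(P1).}
Let $f\colon Z\Lto X$ and $g\colon Z\Lto Y$, and take $W=Y+1$. After
rebracketing, an arrow $Z\Lto X+Y$ is an arrow $h\colon Z\to X+W$ of $\catB$,
with components $(\id+\bang)\circ h$ and $[\kappa_2\circ\bang,\id]\circ h$.
By the pullback, $h\mapsto(\bang+\id)\circ h$ is a bijection from the arrows
$Z\to X+W$ with first component $f$ to the arrows $Z\to1+W$ with first
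component $\Dp(f)$. It leaves the second component unchanged, so it restricts
to a bijection $\Pair(f,g)\cong\Pair(\Dp(f),g)$. By the symmetry of $+$ we
may do the same in the second argument, and therefore
\[
\Pair(f,g)\cong\Pair(\Dp(f),g)\cong\Pair(\Dp(f),\Dp(g)).
\]
The last set has at most one element, since the components of
$h\colon Z\to1+1+1$ are $m_1\circ h$ and $m_2\circ h$. This proves both
halves of (P1).
\end{proof}

\begin{theorem}
\label{thm:pc-eff}
If $\catC$ is a pairing category, then $\tot\catC$ is an effectus.
\end{theorem}
\begin{proof}
The category $\tot\catC$ has finite coproducts and the final object $I$. Let
$u\colon A\to B$ and $v\colon X\to Y$ be total.

\textbf{(E).}
Comparing components, a cone over (E) consists of total arrows of the form
$\pair{f,v\circ g}\colon Z\to A+Y$ and $\pair{u\circ f,g}\colon Z\to B+X$. A
mediating arrow must have components $f$ and $g$. By~\eqref{eq:key},
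$\pair{f,g}$ exists and mediates. It is total by~\eqref{eq:dp}, as $\id+v$ is
total.

\textbf{(K$^=$).}
Suppose $(\id+v)\circ\pair{f,g}=\kappa_1\circ w$. Then $f=w$ and
$v\circ g=0$. So $g=0$ by~\eqref{eq:dp} and (P2), and
$\pair{f,g}=\kappa_1\circ w$, as required.

\textbf{Joint monicity.}
On $(I+I)+I$ we have $\pr_1\circ m_i=\pr_i\circ\pr_1$. For a total
$h\colon Z\to(I+I)+I$, the arrows $m_1\circ h$ and $m_2\circ h$ therefore
determine $\pr_1\circ h$ by (P1), and hence $h$ by (P3).
\end{proof}

Together with Propositions~\ref{prop:fpe-pc} and~\ref{prop:pc-fpe}, these
theorems show that $\KlL\catB$ is a FinPAC with effects for each effectus
$\catB$, and that $\tot\catC$ is an effectus for each FinPAC with effects
$\catC$.

%==============================================================
\section{The 2-equivalence of total and partial descriptions}
\label{sec:equiv}
%==============================================================

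\begin{definition}[{\cite[\S5]{Cho2015}}]
The 2-category $\Eff$ consists of effectuses, functors preserving finite
coproducts and the final object, and natural transformations. The 2-category
$\FPE$ consists of FinPACs with effects; functors $F$ preserving finite
coproducts such that $1_{FI}$ is invertible and $1_{FI}\circ F1_X=1_{FX}$ for
all $X$; and natural transformations $\alpha\colon F\Rightarrow G$ with
$1_{GI}\circ\alpha_I=1_{FI}$.
\end{definition}

In~\cite{Cho2015} the 2-cells are also required to be monoidal for $(+,0)$.
This amounts to naturality at the coprojections, so it is automatic. Note
that the two equations above say that $F1_X$ and $\alpha_I$ are total.

\begin{lemma}
\label{lem:restrict}
A functor $F\colon\catC\to\catD$ between FinPACs with effects is an arrow of
$\FPE$ iff it restricts to an arrow $\tot F\colon\tot\catC\to\tot\catD$ of
$\Eff$. A natural transformation between arrows of $\FPE$ is a 2-cell iff its
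components are total.
\end{lemma}
\begin{proof}
A total $f\colon X\to Y$ satisfies $F1_Y\circ Ff=F1_X$. By~\eqref{eq:dp}, $F$
therefore preserves total arrows iff all $F1_X$ are total. In that case, by
the remarks after~\eqref{eq:dp}, $F$ preserves finite coproducts iff $\tot F$
does, and $1_{FI}$ is invertible iff $FI$ is final in $\tot\catD$. The second
claim follows from $G1_X\circ\alpha_X=\alpha_I\circ F1_X$
and~\eqref{eq:dp}.
\end{proof}

\begin{lemma}[{cf.~\cite{Lambek1974,HJ1995}}]
\label{lem:extend}
Let $\catB$ have finite coproducts and a final object, and let $\catD$ have
finite coproducts and zero arrows. Each functor $G\colon\catB\to\catD$
preserving finite coproducts equals $\bar GJ$ for a unique functor
$\bar G\colon\KlL\catB\to\catD$ preserving finite coproducts. Each natural
transformation $\alpha\colon G\Rightarrow G'$ between such functors is also
natural as a transformation $\bar G\Rightarrow\bar G'$.
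\end{lemma}
\begin{proof}
Define $\pi_Y\colon G(Y+1)\to GY$ by $\pi_Y\circ G\kappa_1=\id$ and
$\pi_Y\circ G\kappa_2=0$. An extension $\bar G$ must preserve zero arrows,
since these are the arrows that factor through an initial object. So it sends
$\pr_1\colon Y+1\Lto Y$ to $\pi_Y$, and~\eqref{eq:factor} forces
\begin{equation}
\label{eq:ext}
\bar Gf=\pi_Y\circ Gf\qquad\text{for $f\colon X\Lto Y$.}
\end{equation}
Take this as a definition. Then $\bar GJ=G$, so $\bar G$ preserves identities
and the chosen coproduct cocones. Let $g\colon Y\Lto W$, and let $\pi'_Y$ be
the analogue of $\pi_Y$ for $G'$. We have
\[
\pi_W\circ G[g,\kappa_2]=\bar Gg\circ\pi_Y
\qquad\text{and}\qquad
\alpha_Y\circ\pi_Y=\pi'_Y\circ\alpha_{Y+1} .
\]
Indeed, on $G\kappa_1$ the sides of the first equation give $\bar Gg$ and
those of the second give $\alpha_Y$, while on $G\kappa_2$ all four give $0$.
Precomposing with $Gf$ yields $\bar G(g\odot f)=\bar Gg\circ\bar Gf$ and
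$\alpha_Y\circ\bar Gf=\bar G'f\circ\alpha_X$.
\end{proof}

\begin{theorem}[Cho]
\label{thm:main}
There are 2-functors $\KlL{(-)}\colon\Eff\to\FPE$ and
$\tot{(-)}\colon\FPE\to\Eff$, given on objects by $\catB\mapsto\KlL\catB$ and
$\catC\mapsto\tot\catC$, and 2-natural isomorphisms
$\Phi\colon\id_\Eff\Rightarrow\tot{(\KlL{(-)})}$ and
$\Psi\colon\KlL{(\tot{(-)})}\Rightarrow\id_\FPE$. Hence $\Eff$ and $\FPE$ are
2-equivalent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:restrict}, restriction to total arrows is a 2-functor
$\tot{(-)}$. For $\catB$ in $\Eff$ and $\catD$ in $\FPE$, the functor
\begin{equation}
\label{eq:univ}
\tot{(-)}\,\Phi_\catB\colon\;
\FPE(\KlL\catB,\catD)\longrightarrow\Eff(\catB,\tot\catD)
\end{equation}
is an isomorphism of categories. Indeed, an arrow or 2-cell on the right,
regarded as taking values in $\catD$, extends uniquely along $J$ by
Lemma~\ref{lem:extend}. The extension lies in $\FPE$ by
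Lemma~\ref{lem:restrict}, because $\Phi_\catB$ is invertible.

For $F\colon\catA\to\catB$ in $\Eff$, use~\eqref{eq:univ} to define $\KlL F$
as the unique solution of $\tot{(\KlL F)}\Phi_\catA=\Phi_\catB F$, and define
$\KlL\alpha$ for a 2-cell $\alpha$ by the same equation. By uniqueness,
$\KlL{(-)}$ preserves identities and both kinds of composition. The defining
equations say that $\Phi$ is 2-natural.

Let $\Psi_\catC\colon\KlL{(\tot\catC)}\to\catC$ correspond
under~\eqref{eq:univ} to the identity of $\tot\catC$. It is the identity on
objects, and by~\eqref{eq:ext} it sends $h$ to $\pr_1\circ h$. So it is an
isomorphism of categories by (P3). Its inverse restricts to
$\Phi_{\tot\catC}$, and hence lies in $\FPE$. Finally, for
$F\colon\catC\to\catD$ in $\FPE$, both $\Psi_\catD\KlL{(\tot F)}$ and
$F\Psi_\catC$ correspond under~\eqref{eq:univ} to $\tot F$, so they are
equal. The same argument applies to 2-cells. Thus $\Psi$ is 2-natural.
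\end{proof}

Unfolding~\eqref{eq:ext} shows that $\KlL F$ sends $f\colon X\Lto Y$ to the
composite $FX\xrightarrow{Ff}F(Y+1)\cong FY+1$, and that
$(\KlL\alpha)_X=J\alpha_X$. So the 2-functors are the ones constructed
in~\cite{Cho2015}.

%====================
\section{Conclusions}
%====================

We proved the equivalence of total and partial computation from one fact
about coproducts: partial arrows pair in the same way as their domain
predicates. The proof also separates the roles of the effectus axioms. The
square~\eqref{eq:square} identifies the total arrows and gives the bijection
of pairings. Joint monicity is used only to make pairings unique, and
(K$^=$) only to show that domain predicates detect zero arrows. The
2-categorical part uses none of these axioms beyond the two isomorphisms
$\catB\cong\tot{(\KlL\catB)}$ and $\KlL{(\tot\catC)}\cong\catC$.

\begin{thebibliography}{9}

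\bibitem{ArbibManes1980}
M.~A. Arbib and E.~G. Manes (1980):
\emph{Partially additive categories and flow-diagram semantics}.
Journal of Algebra 62(1), pp.~203--227.

\bibitem{Cho2015}
K.~Cho (2015):
\emph{Total and Partial Computation in Categorical Quantum Foundations}.
In: QPL 2015, EPTCS 195. arXiv:1511.01569.

\bibitem{Cho2019}
K.~Cho (2019):
\emph{Effectuses in Categorical Quantum Foundations}.
PhD thesis, Radboud University Nijmegen. arXiv:1910.12198.

\bibitem{CJWW2015}
K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan (2015):
\emph{An Introduction to Effectus Theory}. arXiv:1512.05813.

\bibitem{HJ1995}
C.~Hermida and B.~Jacobs (1995):
\emph{Fibrations with indeterminates: contextual and functional completeness
for polymorphic lambda calculi}.
Mathematical Structures in Computer Science 5(4), pp.~501--531.

\bibitem{Jacobs2015}
B.~Jacobs (2015):
\emph{New Directions in Categorical Logic, for Classical, Probabilistic and
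Quantum Logic}.
Logical Methods in Computer Science 11(3:24), pp.~1--76. arXiv:1205.3940.
(Numbering as cited in~\cite{Cho2015}.)

\bibitem{Lambek1974}
J.~Lambek (1974):
\emph{Functional completeness of cartesian categories}.
Annals of Mathematical Logic 6, pp.~259--292.

\bibitem{Tull2016}
S.~Tull (2016):
\emph{Operational Theories of Physics as Categories}. arXiv:1602.06284.

\bibitem{Westerbaan2018}
B.~Westerbaan (2018):
\emph{Dagger and Dilation in the Category of Von Neumann Algebras}.
PhD thesis, Radboud University Nijmegen. arXiv:1803.01911.

\end{thebibliography}
\end{document}
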